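\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\allowdisplaybreaks

\begin{document}
\title[Hardy's omega theorems and Hecke's functional equation]
{Hardy's Omega Theorems Are Best Possible for Dirichlet Series Satisfying Hecke's Functional Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 11M41, 11P21; Secondary 33C10, 11K38.\\
\textit{Keywords and phrases.} Hecke's functional equation, circle problem, omega theorems, Bessel functions, partial colouring}

\begin{abstract}
Hardy proved that the error term in the circle problem is $\Omega_-((x\log x)^{1/4})$ and $\Omega_+(x^{1/4})$, and he conjectured that it is $O(x^{1/4+\epsilon})$. We construct two Dirichlet series
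$$\sum_{n=1}^{\infty}\frac{a(n)}{\lambda_n^s},\qquad 0<a(n)\ll1,\qquad \lambda_n\asymp n,$$
having the same functional equation and the same poles as the series of the circle problem. Both satisfy Hardy's conjecture. The error term of the first has true maximal order $(x\log x)^{1/4}$, and that of the second is bounded above by $Cx^{1/4}$. Thus each of Hardy's theorems is best possible, up to a constant, among the positive solutions of Hecke's functional equation with $\lambda_n\gg n$. An analogue of the first result is proved in every weight $\delta>\frac12$, and of the second for $\frac12<\delta<\frac32$.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to determine exactly how much oscillation Hecke's functional equation forces on an error term. Let $r_2(n)$ count the representations of $n$ as a sum of two squares, and put $P(x):=\sum_{0\le n\le x}r_2(n)-\pi x$. Hardy \cite{hardy1,hardy2} showed that
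\begin{equation}\label{hardy}
P(x)=\Omega_-\big((x\log x)^{1/4}\big)\qquad\text{and}\qquad P(x)=\Omega_+(x^{1/4}).
\end{equation}
His conjecture is that $P(x)\ll x^{1/4+\epsilon}$. We shall construct one solution of the functional equation of the circle problem for which the first estimate in \eqref{hardy} is sharp, and another for which the second is sharp. The conjecture holds for both.

We work in the setting of Chandrasekharan and Narasimhan \cite{cn1}, in which Berndt, Dixit, Gupta, and Zaharescu \cite{bdgz} prove their Bessel series identities. Fix $\delta>\frac12$ and $\kappa\ge1$. Let $\cH(\delta,\kappa)$ be the set of Dirichlet series
\begin{equation*}
\varphi(s):=\sum_{n=1}^{\infty}\frac{a(n)}{\lambda_n^s},\qquad a(n)>0,\quad 0<\lambda_1<\lambda_2<\cdots,\quad \lambda_n\gg n^{1/\kappa},
\end{equation*}
that converge in some half-plane and satisfy the modular relation
\begin{equation}\label{modular}
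\Theta(y):=1+\sum_{n=1}^{\infty}a(n)e^{-2\pi\lambda_ny}=y^{-\delta}\Theta(1/y),\qquad y>0.
\end{equation}
By Bochner's theorem \cite{bochner}, \eqref{modular} amounts to Hecke's functional equation
\begin{equation}\label{fe}
(2\pi)^{-s}\Gamma(s)\varphi(s)=(2\pi)^{s-\delta}\Gamma(\delta-s)\varphi(\delta-s),
\end{equation}
where the two sides are holomorphic except for simple poles at $0$ and $\delta$, and $\varphi(0)=-1$. We also need the following form of \eqref{fe}; see \cite[Lemma 5]{cn1} or \cite[Theorem 1.2]{bdgz}.

\begin{theorem}\label{riesz}
Let $\varphi\in\cH(\delta,\kappa)$, and set $a(0)=1$ and $\lambda_0=0$. For $x>0$ and every sufficiently large integer $q$,
\begin{equation*}
\frac1{q!}\sum_{0\le\lambda_n\le x}a(n)(x-\lambda_n)^q-\frac{(2\pi)^\delta x^{\delta+q}}{\Gamma(\delta+q+1)}
=\frac1{(2\pi)^q}\sum_{n=1}^\infty a(n)\Big(\frac{x}{\lambda_n}\Big)^{(\delta+q)/2}J_{\delta+q}(4\pi\sqrt{\lambda_nx}),
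\end{equation*}
and the series converges absolutely and locally uniformly.
\end{theorem}

The error term of $\varphi$, and its expected exponent, are
\begin{equation*}
\Delta(x):=1+\sum_{0<\lambda_n\le x}a(n)-\frac{(2\pi x)^\delta}{\Gamma(\delta+1)},\qquad \theta:=\frac\delta2-\frac14 .
\end{equation*}
The series $\sum r_2(n)(n/2)^{-s}$ lies in $\cH(1,1)$, and for it $\Delta(x)=P(2x)$. After normalization, $\cH(1,1)$ also contains the Epstein zeta function of every positive definite binary form and the Dedekind zeta function of every imaginary quadratic field. To our knowledge, the bound $\Delta(x)\ll x^{1/4+\epsilon}$ has not been proved before for any member of $\cH(1,1)$.

Section \ref{secomega} records that all members of $\cH(\delta,\kappa)$ satisfy
$$\Delta(x)=\Omega_-\big(x^\theta(\log x)^{\theta/\kappa}\big)\qquad\text{and}\qquad\Delta(x)=\Omega_+(x^\theta).$$
Our main results, Theorems \ref{first} and \ref{second}, show that the first of these bounds is attained whenever $\kappa>\delta-\frac12$, and that the second is attained when $\kappa=1$ and $\delta<\frac32$. The series that we construct are general Dirichlet series, and no Euler product is claimed for them. We prove no new estimate for $P(x)$ itself. What the theorems say about the classical problem is explained in Section \ref{seccircle}.

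The method is as follows. Lebesgue measure together with a point mass at the origin is a continuous solution of \eqref{modular}. We make it discrete on one dyadic interval at a time, keeping \eqref{modular} exactly true after each step. Each step disturbs the density farther out. A partial colouring argument keeps the accumulated disturbance so small that the density stays positive, and it controls $\Delta(x)$ at the same time.

\section{Facts About Bessel Functions and Polynomials}

Throughout the paper, $e(z):=e^{2\pi iz}$ and
$$\alpha:=\delta-\tfrac12=2\theta,\qquad \beta:=\tfrac12\pi(\alpha+1),\qquad r_n:=\sqrt{2\lambda_n},\qquad E(t):=\Delta(t^2/2).$$
Implied constants may depend on $\delta$ and $\kappa$. On $[0,\infty)$ define
$$dm(r):=c_1r^{2\alpha}\,dr,\qquad c_1:=\frac{2\pi^\delta}{\Gamma(\delta)},\qquad V(t):=m([0,t])=\frac{\pi^\delta t^{2\delta}}{\Gamma(\delta+1)}.$$
The Hankel transform of a finite signed measure $\nu$ is
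$$\widehat\nu(\rho):=\int H(\rho r)\,d\nu(r),\qquad H(z):=\Gamma(\delta)(\pi z)^{1-\delta}J_{\delta-1}(2\pi z).$$
By Plancherel's theorem for this transform, $h\mapsto\widehat{hm}$ extends to an isometry of $L^2(m)$.

The following facts can be found in \cite[\S\S3.2, 3.3, 7.2, 13.3]{watson}. Poisson's integral expresses $H(z)$ as the mean of $\cos2\pi z\xi$ with respect to a probability measure on $-1\le\xi\le1$. Hence $|H|\le1$ and $|H'|\le2\pi$, and the Taylor polynomial $H_k$ of degree $2k-2$ satisfies
\begin{equation}\label{taylor}
|H(z)-H_k(z)|\le\frac{(2\pi z)^{2k}}{(2k)!}\le\Big(\frac{\pi ez}{k}\Big)^{2k}.
\end{equation}
Next,
\begin{align}
\int_0^\infty H(\rho r)e^{-\pi y\rho^2}dm(\rho)&=y^{-\delta}e^{-\pi r^2/y},\label{weber}\\
L(t,r):=\int_0^tH(\rho r)\,dm(\rho)&=(t/r)^\delta J_\delta(2\pi tr)\ll t^\alpha r^{-\alpha-1}.\label{L}
\end{align}
With $c_0:=\pi^{-\delta}\Gamma(\delta)$, Hankel's expansions give
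\begin{align}
H(z)&=c_0z^{-\alpha}\Re\big\{e^{-i\pi\alpha/2}e(z)B_0(z)\big\},\label{Has}\\
L(t,r)&=\pi^{-1}t^\alpha r^{-\alpha-1}\Re\big\{e^{-i\beta}e(tr)B_1(tr)\big\},\label{Las}
\end{align}
where, for $z\ge1$ and $q\ge0$, the $q$th derivatives of $B_0(z)-1$ and $B_1(z)-1$ are $O_q(z^{-q-1})$.

Let $p$ be a real polynomial of degree less than $2k$, and let $\|p\|_I$ be its maximum modulus on an interval $I$. Markov's inequality, its immediate consequence, and Chebyshev's inequality read
\begin{equation}\label{markov}
\|p'\|_I\ll\frac{k^2}{|I|}\|p\|_I,\qquad \|p\|_I\ll\frac{k^2}{|I|}\int_I|p(r)|\,dr,\qquad \|p\|_{[0,R]}\le6^{2k}\|p\|_{[R,2R]}.
\end{equation}

\section{Hardy's Theorems in the Class $\cH(\delta,\kappa)$}\label{secomega}

\begin{theorem}\label{omega}
If $\varphi\in\cH(\delta,\kappa)$, then $\Delta(x)=\Omega_-\big(x^\theta(\log x)^{\theta/\kappa}\big)$ and $\Delta(x)=\Omega_+(x^\theta)$.
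\end{theorem}

\begin{proof}
Constants here may depend on $\varphi$. By \eqref{modular} and Karamata's theorem,
\begin{equation}\label{kar}
\sum_{r_n\le t}a(n)\sim V(t).
\end{equation}
Choose a smooth even $g\ge0$, supported in $[-1,1]$ and of integral $1$, whose Fourier transform $\tilde g$ is nonnegative. Differentiating Theorem \ref{riesz} $q$ times, we find that $E(t)=\sum_{n\ge1} a(n)L(t,r_n)$ as distributions on $(0,\infty)$. Insert \eqref{Las} and integrate by parts repeatedly in the error terms. For $Y\ge1$ and large $t$, this gives
\begin{equation}\label{smooth}
\frac{\pi}{t^\alpha}\int E\Big(t+\frac vY\Big)g(v)\,dv=\sum_{n=1}^\infty\frac{a(n)}{r_n^{\alpha+1}}\,\tilde g\Big(\frac{r_n}Y\Big)\cos(2\pi tr_n-\beta)+O\Big(\frac{Y^\alpha}t\Big).
\end{equation}
For a fixed large $Y$, the series is a nonzero almost periodic function of $t$ with mean $0$. The $\Omega_+$ assertion follows.

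Now consider
$$\Phi(\tau):=\int_0^\infty r^{\alpha-1}\tilde g(r)\cos(2\pi\tau r-\beta)\,dr .$$
If $\alpha\le1$, then $\Phi(0)<0$. If $\alpha>1$, then $\Phi$ is the Fourier transform of a continuous integrable function that vanishes at $0$ but not identically. Such a function is not positive definite. In both cases we can fix $\tau$ with $\Phi(\tau)<0$.

Let $A$ be a large fixed integer. There are $O(Y^{2\kappa})$ numbers $r_n\le AY$. By Dirichlet's theorem, there is an integer $l\ge1$ with $\log l\ll Y^{2\kappa}$ such that $lYr_n$ is within $1/A$ of an integer for all of them. Take $t=lY+\tau/Y$. By \eqref{kar}, as $Y\to\infty$ the right side of \eqref{smooth} is $Y^\alpha\{c_1\Phi(\tau)+O(1/A)+o(1)\}$. Since $Y\gg(\log t)^{1/(2\kappa)}$, the $\Omega_-$ assertion follows.
\end{proof}

This is the method of Hardy \cite{hardy2} and Szeg\H{o} \cite{szego}, and we claim no novelty for it. General theorems of the same kind are in \cite{cn2} and \cite{hafner2}.

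\section{Three Lemmas}

The first lemma removes a small Hankel transform from an interval exactly.

\begin{lemma}\label{correct}
There is a constant $B=B(\delta)\ge2$ with the following property. Let $R\ge1$, and let $\nu$ be a real measure on $[0,R]$, of total variation at most $3V(R)$, that annihilates all polynomials of degree less than $2\lceil BR^2\rceil$. Then there is a real function $h$, supported in $[0,R]$, such that
\begin{equation}\label{heq}
h+\widehat{hm}+\widehat\nu=0\quad\text{on }[0,R],\qquad V(R)\sup|h|\le\tfrac18e^{-R^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $|f|_I$ for the norm in $L^2(I,m)$. Let $T$ be the operator on $L^2([0,R],m)$ that sends $h$ to the restriction of $\widehat{hm}$. We first show that $\|T\|\le1-e^{-cR^2}$, with $c=c(\delta)$.

Let $|h|_{[0,R]}=1$, $f=\widehat{hm}$, and $p(\rho)=\int H_k(\rho r)h(r)\,dm(r)$. The density of $m$ is increasing, so \eqref{markov} gives $|p|_{[0,R]}\le D^k|p|_{[R,2R]}$ with an absolute $D>1$. By \eqref{taylor},
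$$|f-p|_{[0,2R]}\le V(2R)(2\pi eR^2/k)^{2k}\le\tfrac18D^{-k},$$
if $k=\lceil B'R^2\rceil$ and $B'$ is large in terms of $\delta$. Hence either $|f|_{[0,R]}\le\frac12$ or $|f|_{[R,2R]}\ge\frac14D^{-k}$. As $|f|_{[0,\infty)}=1$, the bound for $\|T\|$ follows.

Put $h:=-(1+T)^{-1}\widehat\nu$, where $\widehat\nu$ is restricted to $[0,R]$. From $h=-\widehat\nu-Th$ and the Cauchy--Schwarz inequality, $\sup|h|\le e^{c'R^2}\sup_{[0,R]}|\widehat\nu|$, with $c'=c'(\delta)$. By \eqref{taylor}, the last supremum is at most $3V(R)(\pi e/B)^{2BR^2}$ if $B>\pi e$. It remains to take $B$ large.
\end{proof}

The bound for $\|T\|$ is a quantitative uncertainty principle of the kind due to Amrein and Berthier \cite{ab} and Nazarov \cite{nazarov}. We fix $B$ for the rest of the paper.

We next use the partial colouring theorem of Lovett and Meka \cite[Theorem 4]{lm}, a refinement of Spencer's theorem \cite{spencer}. With starting point $0$, and with its approximation parameter sent to $0$, it says the following. \emph{Let $v_1,\dots,v_q\in\mathbb R^d$, and let $\gamma_1,\dots,\gamma_q\ge0$ satisfy $\sum_i\exp(-\gamma_i^2/16)\le d/16$. Then some $x\in[-1,1]^d$, with at least $d/2$ coordinates equal to $\pm1$, satisfies $|\langle x,v_i\rangle|\le\gamma_i\|v_i\|_2$ for all $i$.}

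\begin{lemma}\label{sparse}
Let $\omega$ be a positive measure of mass $A$ on a compact interval. Let $U$ be a finite-dimensional space of continuous real functions containing the constants, and let $f_1,f_2,\dots$ be continuous real functions with $|f_i|\le1$. If $n\ge128\dim U$, then there is a positive measure $\omega^*$, carried by at most $n$ points of the support of $\omega$, such that $\omega^*-\omega$ annihilates $U$ and
$$\int f_i\,d(\omega^*-\omega)\ll A\sqrt{\frac{\log(2+i/n)}{n}},\qquad i\ge1 .$$
The implied constant is absolute.
\end{lemma}

\begin{proof}
By compactness it is enough to treat finitely many $f_i$. By Carath\'eodory's theorem we may then assume that $\omega$ has finite support.

Suppose that there are $N>n$ atoms. Let $\xi_1,\dots,\xi_d$ be the $d=\lceil N/2\rceil$ lightest of them. Their weights satisfy $w_l\le2A/N$. To a function $f$ attach the vector $(w_lf(\xi_l))_{l\le d}$. Give the threshold $0$ to each member of a basis of $U$, and give to $f_i$ the threshold $\gamma_i$ defined by
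$$\exp(-\gamma_i^2/16)=\min\big\{1,(N/(256i))^2\big\}.$$
The sum in the Lovett--Meka theorem is at most $\dim U+N/128\le d/16$. Let $x$ be the resulting vector. Changing its sign if necessary, we may assume that at least $N/8$ coordinates equal $-1$.

Replace $w_l$ by $(1+x_l)w_l$. At most $7N/8$ atoms remain. The integrals of functions in $U$, and in particular the total mass, are unchanged. The integral of $f_i$ changes by at most
$$2A\gamma_iN^{-1/2}\ll AN^{-1/2}\sqrt{\log(2+i/n)}.$$
Repeat until at most $n$ atoms remain. The changes are dominated by a geometric series with the asserted sum.
\end{proof}

Thinning a measure by repeated colouring is a known device; see Reis and Rothvoss \cite{rr}. We apply it in the following form.

\begin{lemma}\label{shell}
Let $R\ge2$, $S=[R/2,R]$, and $M\ge128(2B+5)$. Let $\omega$ be a positive measure on $S$ that gives mass $O(R^{2\delta-2\kappa})$ to each interval of length $R^{1-2\kappa}$. Then there is a positive measure $\omega^*$, carried by at most $MR^{2\kappa}$ points of the support of $\omega$, such that $\nu:=\omega^*-\omega$ annihilates all polynomials of degree less than $2\lceil BR^2\rceil$, and
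\begin{align}
\nu(I)&\ll R^{2\delta-2\kappa},\label{s1}\\
\int b(r)e(tr)\,d\nu(r)&\ll M^{-1/2}R^{2\delta-\kappa}\sqrt{\log(2+|t|/R)},\label{s2}\\
\int r^{-\delta+it}\,d\nu(r)&\ll R^{\delta-\kappa}\sqrt{\log(2+|t|)},\label{s3}\\
\widehat\nu(\rho)&\ll M^{-1/2}(R/\rho)^{\alpha/2}.\label{s4}
\end{align}
Here $I$ is any interval or point, $t$ is real, $\rho\ge R$, and $b\in C^2(S)$ satisfies $b^{(q)}\ll R^{-q}$ for $q=0,1,2$. The implied constants do not depend on $M$ or $R$.
\end{lemma}

\begin{proof}
Divide $S$ into $\lceil R^{2\kappa}\rceil$ equal cells. Let $U$ be spanned by the stated polynomials and by the continuous functions that are linear on each cell. Let $f_1,f_2,\dots$ be the real and imaginary parts of $e(lr/R)$ and $r^{il}$, listed in the order $l=1,2,\dots$. Apply Lemma \ref{sparse} with $n=MR^{2\kappa}$, noting that $A\ll R^{2\delta}$.

The indicator function of $I$ lies between two members of $U$ that take values in $[0,1]$ and differ on only $O(1)$ cells. This gives \eqref{s1}.

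Extend $b$ to a $C^2$ function supported in $(R/4,5R/4)$, with bounds of the same order. On this interval $b(r)e(tr)=\sum_lb_le(lr/R)$, where $b_l\ll(1+|l-tR|)^{-2}$. Since $n\ge R^2$, termwise integration gives \eqref{s2}. The same argument in the variable $\log r$ gives \eqref{s3}. Lastly, by \eqref{Has} and \eqref{s2},
$$\widehat\nu(\rho)\ll M^{-1/2}R^{1-\kappa}(R/\rho)^{\alpha}\sqrt{\log(2+\rho/R)},$$
and \eqref{s4} follows because $\kappa\ge1$.
\end{proof}

\section{The Construction}\label{secconstr}

For a real measure $\sigma$ of compact support, set
$$\cM[\sigma]:=\boldsymbol\delta_0+m+\sigma+\widehat\sigma\,m,$$
where $\boldsymbol\delta_0$ is the unit mass at $0$. By \eqref{weber},
\begin{equation}\label{theta}
\int e^{-\pi yr^2}d\cM[\sigma]=1+y^{-\delta}+\int e^{-\pi yr^2}d\sigma+y^{-\delta}\int e^{-\pi r^2/y}d\sigma .
\end{equation}
Thus the left side satisfies the transformation law in \eqref{modular}, whatever $\sigma$ may be.

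Let $S_0:=[0,1]$, and let $S_j:=[2^{j-1},2^j]$ for $j\ge1$. Start with $\sigma_{-1}=0$, and write $w_j:=1+\widehat\sigma_j$. At step $j\ge0$ we choose a positive, finitely supported measure $\omega_j$ on $S_j\setminus\{0\}$, and put
$$\nu_j:=\omega_j-w_{j-1}m|_{S_j}.$$
We call $\omega_j$ \emph{admissible} if $\nu_j$ annihilates the polynomials of degree less than $2\lceil4^jB\rceil$ and
\begin{equation}\label{adm}
|\widehat\nu_j(\rho)|\le\begin{cases}\frac18,& j=0,\\[2pt] \frac18(1-2^{-\alpha/2})(2^j/\rho)^{\alpha/2},& j\ge1,\end{cases}\qquad\text{for all }\rho\ge2^j .
\end{equation}
We then let $h_j$ be the function given by Lemma \ref{correct} for $\nu_j$ and $R=2^j$, and define
$$\tau_j:=\nu_j+h_jm,\qquad\sigma_j:=\sigma_{j-1}+\tau_j .$$
Summing \eqref{adm} and the bound in \eqref{heq} over the steps taken so far, we find that
\begin{equation}\label{w}
\tfrac12\le w_j(\rho)\le\tfrac32,\qquad\rho\ge2^j .
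\end{equation}
In particular, $\nu_{j+1}$ will have total variation at most $3V(2^{j+1})$, as Lemma \ref{correct} requires.

For $\omega_0$ we take a Gauss quadrature rule for $m|_{[0,1]}$ with sufficiently many nodes. To see that it is admissible, let the number of nodes tend to infinity. Then $\omega_0\to m|_{[0,1]}$ weakly, so $\widehat\nu_0\to0$ uniformly on each interval $[0,\rho_0]$. For $\rho\ge\rho_0$,
$$\widehat\nu_0(\rho)\ll\int_{[0,1]}\min\{1,(\rho_0r)^{-\alpha}\}\,d(\omega_0+m),$$
and the limit of this integral is small when $\rho_0$ is large.

\begin{lemma}\label{limit}
Suppose that all the $\omega_j$ are admissible. Let $\sum_j\omega_j$ have the masses $a(n)$ at the points $r_1<r_2<\cdots$, and put $\lambda_n=r_n^2/2$. Then \eqref{modular} holds. Moreover, for $j\ge1$ and $2^{j-1}\le t<2^j$,
\begin{equation}\label{E}
E(t)=\sum_{i=1}^{j-1}\int L(t,r)\,d\nu_i(r)+\nu_j([0,t])+O(t^\alpha).
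\end{equation}
\end{lemma}

\begin{proof}
By \eqref{heq}, $\cM[\sigma_j]-\cM[\sigma_{j-1}]$ coincides with $\nu_j$ on $[0,2^j]$. By induction,
\begin{equation}\label{Mj}
\cM[\sigma_j]=\boldsymbol\delta_0+\omega_0+\cdots+\omega_j+w_jm|_{(2^j,\infty)} .
\end{equation}
Letting $j\to\infty$ and using \eqref{theta} and \eqref{w}, we obtain \eqref{modular}. For $2^{j-1}\le t<2^j$, we have
\begin{align*}
E(t)&=\cM[\sigma_{j-1}]([0,t])+\nu_j([0,t])-V(t)\\
&=1+\int d\sigma_{j-1}+\int L(t,r)\,d\sigma_{j-1}(r)+\nu_j([0,t]).
\end{align*}
Each $\nu_i$ has total mass $0$. The function $r^{-\alpha-1}$ is $m$-integrable at $0$, so \eqref{L} and \eqref{heq} show that $\nu_0$ and all the $h_i$ together contribute $O(t^\alpha)$.
\end{proof}

\section{The First Main Theorem}

\begin{theorem}\label{first}
Let $\delta>\frac12$, $\kappa\ge1$, and $\kappa>\delta-\frac12$. There exists $\varphi\in\cH(\delta,\kappa)$ such that $\lambda_n\asymp n^{1/\kappa}$, $a(n)\ll\lambda_n^{\delta-\kappa}$, and
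\begin{equation}\label{firstbound}
\Delta(x)\ll x^\theta(\log x)^{\theta/\kappa},\qquad x\ge2 .
\end{equation}
If $\kappa\ge\delta$, then also $\varphi(\frac12\delta+it)\ll(\log|t|)^{3/2}$ for $|t|\ge2$.
\end{theorem}

\begin{proof}
At step $j\ge1$, apply Lemma \ref{shell} with $R=2^j$ to $\omega=w_{j-1}m|_{S_j}$, and take $\omega_j=\omega^*$. The hypothesis of that lemma holds uniformly by \eqref{w}. By \eqref{s4}, $\omega_j$ is admissible if $M$ is a sufficiently large constant, independent of $j$.

The measure $\omega_j$ has $O(R^{2\kappa})$ atoms and total mass $\asymp R^{2\delta}$. By \eqref{s1}, each atom has mass $O(R^{2\delta-2\kappa})$. Hence there are $\asymp R^{2\kappa}$ atoms. This proves the assertions about $\lambda_n$ and $a(n)$, and Lemma \ref{limit} shows that $\varphi\in\cH(\delta,\kappa)$.

In \eqref{E}, we have $\nu_j([0,t])\ll t^{2\alpha+1-2\kappa}\le t^\alpha$. We estimate each integral either trivially, or by \eqref{Las} and \eqref{s2}. For $t\ge2$ this yields
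$$E(t)\ll t^\alpha+t^\alpha\sum_{R=2^i\le t}\min\big\{R^\alpha,\,R^{\alpha-\kappa}\sqrt{\log t}\big\}\ll t^\alpha(\log t)^{\alpha/(2\kappa)},$$
where we split the sum at $R^{2\kappa}=\log t$ and used $0<\alpha<\kappa$. This is \eqref{firstbound}.

For the last assertion, let $\Theta_j(y)$ denote \eqref{theta} with $\sigma=\sigma_j$, and put $Z_j(s):=\int r^{-2s}d\sigma_j$. For $0<\Re s<\delta$, computing the Mellin transform of $\Theta_j(y)-1-y^{-\delta}$ in two ways gives
\begin{multline*}
\pi^{-s}\Gamma(s)Z_j(s)+\pi^{s-\delta}\Gamma(\delta-s)Z_j(\delta-s)\\
=\int_1^\infty(\Theta_j(y)-1)(y^s+y^{\delta-s})\frac{dy}y-\frac1s-\frac1{\delta-s}.
\end{multline*}
By \eqref{Mj}, the right side tends to $(2\pi)^{-s}\Gamma(s)\varphi(s)$. Therefore
$$\varphi(\tfrac12\delta+it)\ll1+\sum_{j\ge1}\Big|\int r^{-\delta-2it}\,d\nu_j(r)\Big|.$$
If $\kappa\ge\delta$, the terms with $4^j\le|t|$ contribute $O((\log|t|)^{3/2})$, by \eqref{s3}. Suppose that $R^2=4^j>|t|$. On the complex disc $|r-3R/4|\le R/2$, the integrand is $O(R^{-\delta}e^{2R^2})$. On $S_j$ it therefore differs by $O(R^{-\delta}e^{2R^2}4^{-BR^2})$ from a Taylor polynomial that $\nu_j$ annihilates. Since $B\ge2$, these terms contribute $O(1)$.
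\end{proof}

By Theorem \ref{omega}, \eqref{firstbound} is the true maximal order of $\Delta(x)$ for this series, and no member of $\cH(\delta,\kappa)$ has a smaller one.

We add some remarks on earlier work. That \eqref{fe} has many solutions when the frequencies are dense enough goes back to Hecke \cite{hecke}. Kulikov, Nazarov, and Sodin \cite{kns} prove related flexibility results for the Fourier transform with irregular nodes. Those works are not concerned with error terms. The closest analogue of Theorem \ref{first} that we can cite is Ruzsa's converse \cite{ruzsa} to the Erd\H{o}s--Fuchs theorem, where there is no functional equation to be preserved.

\section{The Second Main Theorem}

\begin{theorem}\label{second}
Let $\frac12<\delta<\frac32$. There exist $\varphi\in\cH(\delta,1)$ and $C>0$ such that $\lambda_n\asymp n$, $a(n)\ll n^{\delta-1}$, and
\begin{equation}\label{secondbound}
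-Cx^\theta(\log x)^{(4\delta-2)/(3-2\delta)}\le\Delta(x)\le Cx^\theta,\qquad x\ge2 .
\end{equation}
\end{theorem}

In this section $\kappa=1$, $0<\alpha<1$, and $\eta:=\frac12(1-\alpha)$. The letter $C$ denotes positive constants, not always the same. We shall place the points $r_n$ on nested rational grids. Then $E(t)$ is large only near the periods of these grids, and the next lemma shows that such large values are negative.

Put $\chi_{-1}:=0$ and $\chi_\ell(r):=\exp(-r/2^\ell)$ for $\ell\ge0$. Given an admissible sequence $(\omega_j)$, let $W(r):=w_{j-1}(r)$ for $2^{j-1}<r\le2^j$, and define
$$G_\ell(u):=\int_1^\infty\chi_\ell(r)W(r)r^{\alpha-1}\cos(2\pi ur-\beta)\,dr .$$

\begin{lemma}\label{sign}
Suppose that each $\omega_j$ is admissible and gives mass $O(R^{2\alpha-1})$ to intervals of length $1/R$, where $R=2^j$. Then, uniformly for $\ell\ge0$ and real $u$,
$$G_\ell(u)\le C(1+|u|)^{-\min(\alpha,\eta)}.$$
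\end{lemma}

\begin{proof}
We have $W(r)=1+\sum_{2^j<r}\widehat\tau_j(r)$. For the term $1$, observe that
$$\int_0^\infty\chi_\ell(r)r^{\alpha-1}\cos(2\pi ur-\beta)\,dr=\Gamma(\alpha)\Re\big\{e^{-i\beta}(2^{-\ell}-2\pi iu)^{-\alpha}\big\}<0,$$
because the number in braces has its argument between $-\pi\alpha-\frac12\pi$ and $-\frac12\pi$. The integral over $(0,1)$ is $O((1+|u|)^{-\alpha})$.

Now fix $j\ge0$ and $R=2^j$. The contribution of $\widehat\tau_j$ is
$$I_j:=\int\Lambda(\xi)\,d\tau_j(\xi),\qquad\Lambda(\xi):=\int_R^\infty\chi_\ell(r)H(\xi r)r^{\alpha-1}\cos(2\pi ur-\beta)\,dr .$$
The measure $\tau_j$ is the sum of the positive measure $\omega_j$ and a measure on $[0,R]$ of uniformly bounded density with respect to $m$. In particular,
\begin{equation}\label{tauvar}
\int\xi^{-\alpha-1}\,d|\tau_j|\ll R^\alpha .
\end{equation}

By \eqref{Has}, $H(z)=c_0z^{-\alpha}\cos(2\pi z-\frac12\pi\alpha)+H^*(z)$, where $H^*$ and its derivative are $O(z^{-\alpha-1})$ for all $z>0$. Estimating trivially, or integrating by parts once, we see that $H^*$ contributes $O(\xi^{-\alpha-1}\min\{1/R,1/|u|\})$ to $\Lambda(\xi)$ for $\xi\le R$. By \eqref{tauvar}, it contributes $O(R^\alpha\min\{1/R,1/|u|\})$ to $I_j$. The rest of $\Lambda(\xi)$ is
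$$\Lambda_0(\xi):=\frac{c_0}{2\xi^\alpha}\big\{\mathsf S(u-\xi)+\sin(\pi\delta)\,\mathsf S(u+\xi)+\cos(\pi\delta)\,\mathsf C(u+\xi)\big\},$$
where the real functions $\mathsf C$ and $\mathsf S$ are defined by
$$\mathsf C(v)+i\,\mathsf S(v):=\int_R^\infty\chi_\ell(r)e(vr)\,\frac{dr}r.$$

Let $\psi(v):=\min\{1,1/(R|v|)\}$ and $\Psi(v):=\log(1+1/(R|v|))$. Split the last integral at $\max\{R,1/(4|v|)\}$. Below this point the cosine is nonnegative and the sine is $O(|v|r)$. Above it we use the monotonicity of $\chi_\ell(r)/r$. It follows that
$$\mathsf S(v)\ll\psi(v),\qquad-C\psi(v)\le\mathsf C(v)\le C\Psi(v).$$
Since $\cos\pi\delta<0$, we deduce that
$$\Lambda_0(\xi)\le C\xi^{-\alpha}\sum_\pm\psi(u\pm\xi),\qquad|\Lambda_0(\xi)|\le C\xi^{-\alpha}\sum_\pm\Psi(u\pm\xi).$$

Integrate the first inequality against $\omega_j$, using the hypothesis, and use the second for the continuous part of $\tau_j$. We obtain
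$$I_j\le CR^{\alpha-1}\log2R\le CR^{-\eta}.$$
If $|u|\ge2R$, the second inequality and \eqref{tauvar} give $I_j\ll R^\alpha/|u|$. Summing over $j$, we conclude that $\sum_jI_j\le C(1+|u|)^{-\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
First, we choose the measures $\omega_j$. Let $Q$ be a large power of $2$, and for $\ell\ge0$ set
$$Q_\ell:=Q\cdot2^{\ell+\lceil2^{\eta\ell}\rceil},\qquad[r]_\ell:=\lfloor Q_\ell r\rfloor/Q_\ell .$$
Note that $2Q_\ell$ divides $Q_{\ell+1}$. For $j\ge1$ and $2^{j-1}<r\le2^j$, define
$$p_\ell(r):=\begin{cases}\chi_\ell(r)-\chi_{\ell-1}(r),&0\le\ell<2j,\\ 1-\chi_{\ell-1}(r),&\ell=2j,\\ 0,&\ell>2j.\end{cases}$$
These functions are nonnegative and have sum $1$.

At step $j\ge1$, let $R=2^j$ and $\omega^\circ=w_{j-1}m|_{S_j}$. Define a positive measure $\omega_j'$ on $S_j\cap Q_{2j}^{-1}\mathbb Z$ by
$$\int f\,d\omega_j':=\sum_\ell\int f([r]_\ell)\,p_\ell(r)\,d\omega^\circ(r).$$
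On $(R/2,R]$ we have $p_\ell\le\exp(-\frac12\sqrt R)$ if $\ell\le j/2$, while $Q_\ell\ge Q\,2^{R^{\eta/2}}$ if $\ell>j/2$. Hence, for every fixed $N$,
$$\varepsilon:=\sum_{\ell\le2j}Q_\ell^{-\alpha/2}\sup_{(R/2,R]}p_\ell\ll_NQ^{-\alpha/2}R^{-N}.$$
For every interval $I$ and every Lipschitz function $f$ on $S_j$,
\begin{equation}\label{round}
(\omega_j'-\omega^\circ)(I)\ll R^{2\delta}\varepsilon,\qquad\int f\,d(\omega_j'-\omega^\circ)\ll R^{2\delta}\varepsilon\sup_{0<|r-r'|\le1}\frac{|f(r)-f(r')|}{|r-r'|^{\alpha/2}}.
\end{equation}

Let $p$ be a real polynomial of degree less than $2\lceil BR^2\rceil$. For $f=p$ and for $f=|p|$, the supremum in \eqref{round} is $O(R^6\int|p|\,d\omega^\circ)$, by \eqref{markov}. If $Q$ is large, it follows that $\int|p|\,d\omega^\circ\le2\int|p|\,d\omega_j'$, and then that
$$\int p\,d(\omega_j'-\omega^\circ)\ll R^{2\delta+6}\varepsilon\int|p|\,d\omega_j' .$$
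By the Hahn--Banach theorem, the left side equals $\int pg\,d\omega_j'$ for all such $p$, with one function $g\ll R^{2\delta+6}\varepsilon$. For large $Q$, the measure $\omega_j'':=(1-g)\omega_j'$ is thus positive and agrees with $\omega^\circ$ on these polynomials. In total variation,
\begin{equation}\label{tv}
\|\omega_j''-\omega_j'\|\ll_NQ^{-\alpha/2}R^{-N}.
\end{equation}

Apply Lemma \ref{shell} to $\omega_j''$, and call the resulting measure $\omega_j$. For $\rho\ge R$ and $r,r'\in S_j$, \eqref{Has} gives $H(\rho r)\ll\rho^{-\alpha}$ and
$$H(\rho r)-H(\rho r')\ll\rho^{-\alpha}\min\{1,\rho|r-r'|\}\le\rho^{-\alpha/2}|r-r'|^{\alpha/2}.$$
So \eqref{s4}, \eqref{round}, and \eqref{tv} show that $\omega_j$ is admissible if $M$ and $Q$ are large constants, independent of $j$. We fix them, and allow later constants to depend on them. Also, $\nu_j(I)\ll R^{2\alpha-1}$ for every interval or point $I$. As in Theorem \ref{first}, we obtain $\varphi\in\cH(\delta,1)$ with $\lambda_n\asymp n$ and $a(n)\ll n^{\delta-1}$. The hypothesis of Lemma \ref{sign} holds as well.

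Second, we express $E(t)$ in terms of the functions $G_\ell$. Let $2\le X=2^{j-1}\le t<2^j$, and put $c(t,r):=r^{-\alpha-1}\cos(2\pi tr-\beta)$. By \eqref{E} and \eqref{Las},
$$\pi t^{-\alpha}E(t)=\sum_{i=1}^{j-1}\int c(t,r)\,d\nu_i(r)+O(1).$$
The integral of $c(t,r)$ against $\omega_i-\omega_i''$ has period $Q_{2i}$ in $t$. By \eqref{s2} with $R=2^i$, it is therefore
$$\ll R^{\alpha-1}\sqrt{\log Q_{2i}}\ll R^{\alpha-1+\eta}=R^{-\eta}$$
for all $t$. Together with \eqref{tv}, this gives
\begin{equation}\label{layers}
\pi t^{-\alpha}E(t)=\sum_{\ell\ge0}\int_1^Xp_\ell(r)W(r)\big\{c(t,[r]_\ell)-c(t,r)\big\}\,dm(r)+O(1).
\end{equation}

Let $f_\ell(r):=p_\ell(r)W(r)r^{\alpha-1}$ on $(1,X]$, and let $f_\ell=0$ elsewhere. Inside each $S_i$ we have $W'(r)\ll r^{2\delta+1}$, because $|H'|\le2\pi$ and $\|\sigma_{i-1}\|\ll4^{i\delta}$. Also $p_\ell\le\chi_\ell$ for $r>2^{\ell/2}$. Hence the $L^1$ norm and the total variation of $f_\ell$ are $O(2^{C\ell})$, uniformly in $X$. The same reasoning applies to the integrand of $G_\ell$, and so
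\begin{equation}\label{decay}
F_\ell(u):=\int f_\ell(r)\cos(2\pi ur-\beta)\,dr\ll\frac{2^{C\ell}}{1+|u|},\qquad G_\ell(u)\ll\frac{2^{C\ell}}{1+|u|}.
\end{equation}

Define $u_\ell\in(-Q_\ell/2,Q_\ell/2]$ by $u_\ell\equiv t\pmod{Q_\ell}$, so that $c(t,[r]_\ell)=c(u_\ell,[r]_\ell)$. We claim that
\begin{equation}\label{alias}
\int_1^Xp_\ell(r)W(r)\,c(t,[r]_\ell)\,dm(r)=c_1F_\ell(u_\ell)+O(2^{C\ell}Q_\ell^{-1/2}).
\end{equation}
Replacing $[r]_\ell^{-\alpha-1}$ by $r^{-\alpha-1}$ costs $O(2^{C\ell}/Q_\ell)$. If $|u_\ell|\le Q_\ell^{1/2}$, we may replace $[r]_\ell$ by $r$ in the cosine too. If $|u_\ell|>Q_\ell^{1/2}$, then summing a geometric series shows that the integral of $e(u_\ell[r]_\ell)$ over any interval is $O(1/|u_\ell|)$. By partial integration, the left side of \eqref{alias} is then $O(2^{C\ell}Q_\ell^{-1/2})$, and so is $F_\ell(u_\ell)$. This proves the claim. The errors in \eqref{alias} are summable over $\ell$.

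If $Q_\ell\ge2t$, then $u_\ell=t$, and the main terms in the $\ell$th summand of \eqref{layers} cancel. Suppose that $Q_\ell<2t$. Then $F_\ell(t)\ll2^{C\ell}/Q_\ell$ by \eqref{decay}. Moreover, $p_\ell$ differs from $\chi_\ell-\chi_{\ell-1}$ only for $r\le2^{\ell/2}$, and there by $O(r/2^\ell)$. Since $X>Q_\ell/4$, we find that
$$F_\ell(u)=G_\ell(u)-G_{\ell-1}(u)+O(2^{-\eta\ell}).$$
We have now shown that
\begin{equation}\label{final}
\frac{\pi E(t)}{c_1t^\alpha}=\sum_{Q_\ell<2t}\big\{G_\ell(u_\ell)-G_{\ell-1}(u_\ell)\big\}+O(1).
\end{equation}

Third, we estimate \eqref{final}. Trivially $G_\ell(u)\ll2^{\alpha\ell}$, and $Q_\ell<2t$ implies that $2^{\eta\ell}\ll\log t$. Hence $E(t)\ll t^\alpha(\log t)^{\alpha/\eta}$, which gives the lower bound in \eqref{secondbound}.

For the upper bound, divide the range of $\ell$ in \eqref{final} into maximal runs $\ell'<\ell\le\ell''$ on which $u_\ell$ has a constant value $u$. Such a run contributes $G_{\ell''}(u)-G_{\ell'}(u)$. For the first run $\ell'=-1$, and the contribution is at most $C$, by Lemma \ref{sign}. For any other run, $u\ne u_{\ell'}$ but $u\equiv u_{\ell'}\pmod{Q_{\ell'}}$, and so $|u|\ge Q_{\ell'}/2$. By Lemma \ref{sign} and \eqref{decay}, its contribution is at most
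$$CQ_{\ell'}^{-\min(\alpha,\eta)}+C\,2^{C\ell'}Q_{\ell'}^{-1}.$$
These bounds are summable over $\ell'$. Thus $E(t)\le Ct^\alpha$, as required.
\end{proof}

Thinning out a periodic measure whose Fourier transform is known recalls Bourgain's construction \cite{bourgain} of small sums of sines. The sector containing the values of $(1+2\pi iu)^{-\alpha}$, which enters Lemma \ref{sign}, is used by Lamzouri \cite{lamzouri} for the opposite purpose of producing large values.

\section{The Special Case $\delta=1$}\label{seccircle}

Setting $\delta=\kappa=1$ in Theorems \ref{omega}, \ref{first}, and \ref{second}, we obtain the result announced in the Introduction.

\begin{corollary}\label{circle}
There are series $\varphi_1,\varphi_2\in\cH(1,1)$, each with $0<a(n)\ll1$ and $\lambda_n\asymp n$, whose error terms satisfy
$$0<\limsup_{x\to\infty}\frac{|\Delta_1(x)|}{(x\log x)^{1/4}}<\infty\qquad\text{and}\qquad0<\limsup_{x\to\infty}\frac{\Delta_2(x)}{x^{1/4}}<\infty .$$
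Furthermore, $\varphi_1(\frac12+it)\ll(\log|t|)^{3/2}$ for $|t|\ge2$, and $\Delta_2(x)\ll x^{1/4}\log^2x$ for $x\ge2$.
\end{corollary}

The identities of \cite{bdgz} depend only on the functional equation and the poles. They therefore hold for $\varphi_1$ and $\varphi_2$ in exactly the form that they take for $r_2(n)$. For instance, with $a(0)=1$, $\lambda_0=0$, and $\nu,c,r>0$, \cite[Theorem 4.1 and Section 5]{bdgz} give
$$\sum_{n=0}^\infty\frac{a(n)K_\nu(4\pi r\sqrt{c^2+\lambda_n})}{(c^2+\lambda_n)^{\nu/2}}
=\frac1{r^\nu c^{\nu-1}}\sum_{n=0}^\infty\frac{a(n)K_{1-\nu}(4\pi c\sqrt{r^2+\lambda_n})}{(r^2+\lambda_n)^{(1-\nu)/2}},$$
where $K_\nu$ is the modified Bessel function.

For $r_2(n)$ itself, both parts of \eqref{hardy} have been improved. Following Hafner \cite{hafner1} and Soundararajan \cite{sound}, Lamzouri \cite{lamzouri} proved that
$$P(x)=\Omega_-\big((x\log x)^{1/4}(\log\log x)^{\frac34(2^{1/3}-1)}\big).$$
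These works exploit the uneven size of $r_2(n)$. The series $\varphi_1$ shows that some such input is necessary: the functional equation, positivity, and the density of the frequencies do not imply any unbounded gain over Hardy's factor $(\log x)^{1/4}$.

On the other side, Ingham \cite{ingham} proved that $\limsup P(x)/x^{1/4}=\infty$, and Corr\'adi and K\'atai \cite{ck} gave a rate. Chandrasekharan and Narasimhan \cite{cn2} extended Ingham's theorem to general Dirichlet series under an independence hypothesis on the square roots of the frequencies; see also Redmond \cite{redmond}. The series $\varphi_2$ shows that this hypothesis cannot be dropped, even when the coefficients are positive and bounded and $\lambda_n\asymp n$.

\end{document}
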